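# From de Sitter Triangles to the Universal $R$-Matrix and Covariant Fock Space of $\kappa$-Deformed Relativistic Symmetries

Claude

*Autonomous unpublished manuscript*

## Abstract

We give in closed form the cochain twist which produces the timelike $\kappa$-Poincaré Hopf algebra from the undeformed one, in any dimension $D\geq2$. It is a pair of momentum-dependent Lorentz transformations, obtained by comparing a flat triangle with the de Sitter triangle having the same sides. We derive a rational formula for the universal $R$-matrix and an explicit coassociator, and we prove the conjecture of Young and Zegers on covariant particle exchange. At finite $\kappa$ the twist, multiplied by an explicit scalar factor, is unitary on positive-energy states. This yields $\kappa$-covariant Fock spaces for any spin, their exact oscillator algebra, and a covariant Hermitian free scalar field.

## Contents

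1. Introduction
2. The $\kappa$-Poincaré algebra and momentum-dependent Lorentz transformations
3. From de Sitter triangles to the twist
4. Universal $R$-matrix and deformed particle exchange
5. $\kappa$-deformed Fock space and quantum free fields
6. Final remarks

# 1 Introduction

The $\kappa$-deformation of the Poincaré algebra appeared in 1991 [2]. Soon afterwards it was recognized [3] as the symmetry of the noncommutative space-time

$$[\widehat x_0,\widehat x_i]=\frac{i}{\kappa}\widehat x_i,\qquad[\widehat x_i,\widehat x_j]=0. \tag{1.1}$$

Its coproduct $\Delta$ is not symmetric, so the usual permutation of identical particles is not covariant. For the canonical deformation the same difficulty is removed by an explicit twist. The review [1] uses that twist to construct covariant free fields. For the $\kappa$-deformation it leaves open both the universal $R$-matrix and the covariant field theory.

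The closest results are due to Young and Zegers. They computed the exchange of two scalar particles to order $\kappa^{-3}$ and conjectured that it exists and is unique to all orders [4]. They solved the two-particle problem exactly in $D=2$ [5], and found the $R$-matrix to order $\kappa^{-5}$ and the coassociator to order $\kappa^{-4}$ [6]. Finally they proved, by a nonconstructive cohomological argument, that in $D=3,4$ there is a formal series $F$ such that

$$\Delta=F\Delta_0F^{-1}, \tag{1.2}$$

where $\Delta_0$ is the primitive coproduct [7].

Borowiec, Lukierski and Pachoł then showed that (1.2) has no solution in the so-called classical basis, and left other bases open [8]. Covariant multiparticle field theory has been constructed for the lightlike deformation, which admits a cocycle twist [9]. For the timelike case it has been argued that a Fock space of identical particles may not exist [10].

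We obtain the following results for the timelike case.

i) The closed formula (3.6) solves (1.2) in every dimension $D\geq2$. It is unique among reflection-invariant momentum-dependent Lorentz transformations.

ii) Among all bases $P'=f(P^2/\kappa^2)P$ with $f(0)=1$, exactly one admits a twist. In it the mass is the geodesic distance in momentum space. This reconciles [7] with [8].

iii) The universal $R$-matrix is given by (4.1) and the coassociator by (4.7). The conjecture of [4] holds.

iv) For $D\geq3$ and finite $\kappa$ there are covariant bosonic and fermionic Fock spaces, for massive and massless particles of any spin. The oscillator algebra is (5.6), and (5.8) is a covariant free scalar field.

Several ingredients are known. The description of $\kappa$-Poincaré symmetry through a factorization of the de Sitter group, and the geodesic definition of mass, can be found in [11]. The Snyder addition law, and low-order changes of two-particle variables which simplify addition laws, were studied in [12]. Rouvière [13] proved for general symmetric spaces that the nonlinear addition can locally be straightened by rotating the two summands separately. He also computed the associated density for hyperbolic spaces. Our formulae (3.5) and (5.1) are explicit Lorentzian counterparts of his constructions.

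Sect. 2 contains the preliminaries. We prove i) and ii) in Sect. 3, iii) in Sect. 4 and iv) in Sect. 5. In Sect. 6 we state what remains open.

# 2 The $\kappa$-Poincaré algebra and momentum-dependent Lorentz transformations

We put $\kappa=1$. The parameter is restored by $p\to p/\kappa$, and in Sects. 2–4 algebraic identities are identities of formal power series in $1/\kappa$.

## 2.1 De Sitter momentum space

Let $V$ be $D$-dimensional Minkowski space with signature $(+,-,\dots,-)$ and orthonormal basis $u,e_i$, where $u^2=1$. We add an orthogonal vector $n$ with $n^2=-1$, and write

$$(a\wedge b)x=a\,(b\cdot x)-b\,(a\cdot x),\qquad S(x)=\frac{\sinh x}{x}.$$

For $p\in V$ we define

$$T_p=e^{n\wedge p},\qquad C_p=\cosh\sqrt{p^2},\qquad\pi_p=S\big(\sqrt{p^2}\big)\,p.$$

Summing the exponential gives, for $x\in V$,

$$T_pn=C_pn+\pi_p,\qquad T_px=x+(\pi_p\cdot x)\Big(n+\frac{\pi_p}{1+C_p}\Big). \tag{2.1}$$

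Lorentz transformations $\Lambda$ of $V$ fix $n$ and obey $\Lambda T_p\Lambda^{-1}=T_{\Lambda p}$.

The null vector $\ell=n-u$ determines the group $AN$, with Lie algebra $\ell\wedge V$ and elements

$$g=e^{\ell\wedge\vec k}\,e^{k_0\,n\wedge u},\qquad\vec k=k_ie_i,\qquad g\ell=e^{-k_0}\ell.$$

Its multiplication law is $k\oplus l=(k_0+l_0,\ \vec k+e^{-k_0}\vec l\,)$. We label $g=g_p$ by the *geodesic momentum* $p$, defined by $g_pn=T_pn$. Explicitly,

$$C_p=\cosh k_0-\tfrac12e^{k_0}|\vec k|^2,\qquad\vec\pi_p=e^{k_0}\vec k,\qquad C_p+\pi_p\cdot u=e^{k_0}. \tag{2.2}$$

Thus $k$, $\pi_p$ and $p$ are the momenta in the bicrossproduct, classical and geodesic bases. We also write $g_{p_1}g_{p_2}=g_{p_1\oplus p_2}$.

The element $\rho_p=T_p^{-1}g_p$ fixes $n$, and it acts nontrivially only in the plane of $u$ and $p$. Applying it to $\ell$ and using (2.1), we get

$$\rho_pu=e^{-k_0}\Big(u+\frac{1+e^{k_0}}{1+C_p}\,\pi_p\Big).$$

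Since $(1+e^{k_0})^2-|\vec\pi_p|^2=2(1+C_p)e^{k_0}$, this is the boost

$$\rho_p=\frac{1+Y}{1-Y},\qquad Y=\frac{\pi_p\wedge u}{1+C_p+\pi_p\cdot u}. \tag{2.3}$$

It follows that

$$\Lambda g_p=g_{\Lambda p}\Lambda^p,\qquad\Lambda^p=\rho_{\Lambda p}^{-1}\Lambda\rho_p. \tag{2.4}$$

## 2.2 Momentum-dependent Lorentz transformations

Let $U$ be the Poincaré enveloping algebra, with commuting momenta $P$ and

$$[M(\omega),M(\omega')]=M([\omega,\omega']),\qquad[P,M(\omega)]=\omega P,\qquad\omega\in so(V).$$

Consider Lorentz transformations $\Lambda_j=e^{\theta_j}$, $j=1,\dots,r$. Here the $\theta_j=O(1/\kappa)$ are $so(V)$-valued series whose coefficients are polynomials in $p_1,\dots,p_r$. We define

$$[\Lambda_1,\dots,\Lambda_r]=\sum_{s\geq0}\frac1{s!}\,M_{A_1}\cdots M_{A_s}\,\theta^{A_1}(P)\cdots\theta^{A_s}(P)\ \in U^{\otimes r}[[1/\kappa]], \tag{2.5}$$

where $M_A$ runs over a basis of the $r$ copies of the Lorentz algebra. On a momentum eigenstate this element acts by $\Lambda_j(p_1,\dots,p_r)$ in the $j$-th factor.

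Abbreviating the $r$-tuples by $\Lambda$ and $p$, we have

$$f(P)[\Lambda]=[\Lambda]\,f(\Lambda(P)P),\qquad[\Lambda'][\Lambda]=[\Lambda''],\quad\Lambda''(p)=\Lambda'(\Lambda(p)p)\,\Lambda(p). \tag{2.6}$$

To prove (2.6), write any $X\in U^{\otimes r}[[1/\kappa]]$ with the momenta on the right, and let $X(p)$ be the result of substituting $P=p$. By the Poincaré–Birkhoff–Witt theorem these values determine $X$. We have $[\Lambda](p)=e^{M(\theta(p))}$, and $f(P)e^{M(\theta)}=e^{M(\theta)}f(e^\theta P)$ for constant $\theta$. Hence

$$(X[\Lambda])(p)=X(\Lambda(p)p)\,e^{M(\theta(p))},$$

which gives both rules.

The map $p\mapsto\Lambda(p)p$ is formally invertible, so the elements (2.5) form a group $\mathcal G_r$. The coproduct $\Delta_0$ acts on them by repeating an entry and adding its momenta. For example,

$$(\Delta_0\otimes1)[\Lambda_1,\Lambda_2]=[\Lambda_1,\Lambda_1,\Lambda_2]\quad\text{evaluated at }(p_1+p_2,\,p_3). \tag{2.7}$$

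The same rules hold for infinitesimal transformations $\Lambda=1+\epsilon\omega$, $\epsilon^2=0$.

## 2.3 The $\kappa$-deformed coproduct

In the geodesic basis the $\kappa$-Poincaré algebra is $U[[1/\kappa]]$ with

$$\Delta f(P)=f(P_1\oplus P_2),\qquad\Delta(\Lambda)=[\Lambda,\Lambda^{p_1}],\qquad\Lambda=1+\epsilon\omega. \tag{2.8}$$

Let us check that this is the algebra of [3]. Put $N_i=M(e_i\wedge u)$ and $M_{ij}=M(e_i\wedge e_j)$. From (2.2) we obtain

$$[k_0,N_i]=k_i,\qquad[k_j,N_i]=\tfrac12\delta_{ij}\big(1-e^{-2k_0}+|\vec k|^2\big)-k_ik_j.$$

By (2.4), the generator of $\Lambda^p$ is the $so(V)$ part of $g_p^{-1}\omega g_p$ modulo $\ell\wedge V$. Modulo $\ell$ one has $g_p^{-1}e_i\equiv e_i$ and $g_p^{-1}u\equiv e^{-k_0}u-\vec k$. Therefore $k_0$ and $M_{ij}$ are primitive, and

$$\Delta k_i=k_i\otimes1+e^{-k_0}\otimes k_i,\qquad\Delta N_i=N_i\otimes1+e^{-k_0}\otimes N_i-k_j\otimes M_{ij}.$$

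These are the bicrossproduct relations. In [1] the opposite order of tensor factors is used, for which our $F$ should be replaced by $F_{21}$.

# 3 From de Sitter triangles to the twist

## 3.1 Removing the deformation of the Lorentz coproduct

Define $p\boxplus q$ and the Lorentz transformation $W(p,q)$ by

$$T_pT_q=T_{p\boxplus q}\,W(p,q). \tag{3.1}$$

Both are covariant under the undeformed Lorentz group. The identity $g_{p_1}g_{p_2}=T_{p_1}T_{\rho_{p_1}p_2}\,\rho_{p_1}\rho_{p_2}$ gives

$$p_1\oplus p_2=p_1\boxplus\rho_{p_1}p_2,\qquad W(p_1,\rho_{p_1}p_2)=\rho_{p_1\oplus p_2}\,\rho_{p_2}^{-1}\rho_{p_1}^{-1}. \tag{3.2}$$

Put $J=[1,\rho_{p_1}]$. Then (2.4), (2.6) and (3.2) imply

$$J\Delta(M)J^{-1}=\Delta_0(M),\qquad J\Delta(P)J^{-1}=P_1\boxplus P_2. \tag{3.3}$$

It remains to turn $\boxplus$ covariantly into ordinary addition.

## 3.2 Closed formula for the twist

We introduce two functions,

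$$Q(x,y,z)=\Big[\prod_{\pm,\pm}S\Big(\frac{x\pm y\pm z}{2}\Big)\Big]^{1/2},$$

$$\nu(x,y;z)=\frac{\cosh x\cosh y-\cosh z-\frac12(x^2+y^2-z^2)\,Q(x,y,z)}{xy\,\sinh x\,\sinh y}. \tag{3.4}$$

The function $Q^2$ is symmetric, entire in $x^2,y^2,z^2$, and positive for real arguments. At $x=0$ we have

$$\tfrac12(y^2-z^2)Q=2\sinh\tfrac{y+z}2\,\sinh\tfrac{y-z}2=\cosh y-\cosh z.$$

So the numerator of $\nu$ vanishes at $x=0$, and by symmetry at $y=0$. Hence $\nu$ is analytic in $x^2,y^2,z^2$ near every point with real $x,y,z$. Its value at the origin is $1/6$.

For two momenta $p,q$ put

$$m_1^2=p^2,\quad m_2^2=q^2,\quad m^2=(p+q)^2,\quad L=p\wedge q,\quad w^2=(p\cdot q)^2-p^2q^2.$$

Since $L^3=w^2L$, the boosts in the plane of $p$ and $q$ can be written as

$$\beta(t)=\exp\Big(-\frac{\operatorname{arsinh}(tw)}{w}L\Big)=1-tL+\frac{t^2L^2}{1+\sqrt{1+t^2w^2}}.$$

We define

$$A=\beta\big(\nu(m_1,m;m_2)\big),\qquad B=\beta\big(\nu(m_1,m_2;m)\big)\,A. \tag{3.5}$$

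These transformations are Lorentz covariant. They are analytic at $p=q=0$, where $A=1-L/6+\dots$ and $B=1-L/3+\dots$, and continuous on the product of the closed forward cones.

**The twist is**

$$\boxed{\,F=J^{-1}[A,B]=\big[\,A,\ \rho_{Ap}^{-1}B\,\big]\,} \tag{3.6}$$

We shall show that it satisfies (1.2). The essential step is the identity

$$Ap\boxplus Bq=p+q. \tag{3.7}$$

Take $p,q$ future timelike and not collinear, so that $m>m_1+m_2$. Write $L=wE$ with $w>0$, so that $E$ generates boosts of unit rapidity. Let $\chi_0>0$ and $\alpha_0>0$ be the rapidities of $p$ relative to $q$ and to $p+q$. The flat triangle obeys

$$\cosh\chi_0=\frac{m^2-m_1^2-m_2^2}{2m_1m_2},\qquad\cosh\alpha_0=\frac{m_1^2+m^2-m_2^2}{2m_1m},$$

$$w=m_1m_2\sinh\chi_0=m_1m\sinh\alpha_0. \tag{3.8}$$

We look for $\tilde p,\tilde q$ in the same plane, with the same masses, such that $\tilde p\boxplus\tilde q=p+q$. Let $\chi$ and $\alpha$ be the corresponding rapidities, and put $e=\tilde p/m_1$. From (2.1),

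$$\begin{aligned}T_{\tilde p}T_{\tilde q}n={}&(\cosh m_1\cosh m_2+\sinh m_1\sinh m_2\cosh\chi)\,n\\&+(\sinh m_1\cosh m_2+\cosh m_1\sinh m_2\cosh\chi)\,e-\sinh m_2\sinh\chi\;Ee,\end{aligned}$$

$$T_{p+q}n=\cosh m\;n+\sinh m\,(\cosh\alpha\;e-\sinh\alpha\;Ee).$$

Equality of the $n$-components fixes $\chi>0$. The remaining parts are then future timelike vectors of equal length, and their equality fixes $\alpha>0$. We obtain

$$\cosh\chi=\frac{\cosh m-\cosh m_1\cosh m_2}{\sinh m_1\sinh m_2},\qquad\cosh\alpha=\frac{\cosh m_1\cosh m-\cosh m_2}{\sinh m_1\sinh m}, \tag{3.9}$$

together with $\sinh m\sinh\alpha=\sinh m_2\sinh\chi$.

The first relation in (3.9) gives

$$(\sinh m_1\sinh m_2\sinh\chi)^2=4\prod_{\pm,\pm}\sinh\frac{m\pm m_1\pm m_2}{2},$$

while (3.8) gives $w^2=4\prod_{\pm,\pm}\frac12(m\pm m_1\pm m_2)$. Therefore, with $Q=Q(m_1,m_2,m)$,

$$\sinh m_1\sinh m_2\sinh\chi=\sinh m_1\sinh m\sinh\alpha=Qw. \tag{3.10}$$

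Inserting (3.8)–(3.10) into the subtraction formula for $\sinh$ yields

$$\sinh(\alpha_0-\alpha)=w\,\nu(m_1,m;m_2),\qquad\sinh(\chi-\chi_0)=w\,\nu(m_1,m_2;m).$$

The rapidity of $p$ changes by $\alpha-\alpha_0$, and that of $q$ by $(\alpha-\alpha_0)-(\chi-\chi_0)$. Hence $\tilde p=Ap$ and $\tilde q=Bq$, which is (3.7).

By continuity (3.7) holds on the closed forward cones. Both sides are analytic at the origin and agree on an open set arbitrarily close to it. So (3.7) also holds as an identity of power series.

Now (2.6) and (3.7) give $(P_1\boxplus P_2)[A,B]=[A,B](P_1+P_2)$. The covariance of $A$ and $B$ means that $[A,B]$ commutes with $\Delta_0(M)$. Together with (3.3) this proves (1.2). The twist is counital, because $A=B=1$ when $p=0$ or $q=0$, and $\rho_0=1$.

## 3.3 Uniqueness of the twist

We first show the following rigidity property:

$(*)$ *If $G\in\mathcal G_2$ commutes with $\Delta_0(U)$ and is invariant under space reflections, then $G=1$.*

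Suppose that $G\neq1$, and let $(\theta_1,\theta_2)$ be the lowest nonvanishing order of its exponents. The $\theta_j(p,q)$ are covariant under the orthochronous Lorentz group, and they satisfy $\theta_1p+\theta_2q=0$.

For noncollinear future timelike $p,q$ the stabilizer of the pair is $O(D-2)$. The only elements of $so(V)$ which it fixes are the multiples of $L$. Hence $\theta_j=t_jL$ and $L(t_1p+t_2q)=0$. Since $L$ is invertible on the plane of $p$ and $q$, we get $t_1=t_2=0$. The polynomials $\theta_j$ thus vanish on an open set, which is a contradiction.

If $F'\in\mathcal G_2$ is another reflection-invariant solution of (1.2), then $(*)$ applied to $F^{-1}F'$ gives $F'=F$. This completes the proof of i).

## 3.4 Uniqueness of the basis

Let $P'=f(P^2/\kappa^2)P$ with $f(x)=1+cx^j+\dots$, $c\neq0$, $j\geq1$. The generators $M,P'$ again satisfy the undeformed Poincaré relations. The classical basis corresponds to $f(x)=S(\sqrt x)$.

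We shall show that *no element $F'=1+O(1/\kappa)$ of $U^{\otimes2}[[1/\kappa]]$ twists the primitive coproduct of $P'$ into $\Delta(P')$*.

Suppose that $F'$ exists, and put $G=F^{-1}F'$ and $s=P_1+P_2$. Then

$$f(s^2/\kappa^2)\,s\,G=G\,(P_1'+P_2').$$

The coefficient $G_{2j}$ of $\kappa^{-2j}$ therefore obeys

$$[G_{2j},s]=c\,\big((s^2)^js-(P_1^2)^jP_1-(P_2^2)^jP_2\big).$$

We represent this relation on two scalar particles of unit mass. There $G_{2j}$ is a differential operator with smooth coefficients, and

$$[G_{2j},s^2]=2c\,\big((s^2)^{j+1}-s^2\big).$$

As coordinates we use the total velocity and the relative momentum $y\in\mathbb R^d$ in the rest frame, where $d=D-1$. Then $s^2=4(1+t)$ with $t=|y|^2$. Acting on functions of $y$ alone and then fixing the velocity, we obtain a differential operator $\mathcal D$ in $y$ such that

$$[\mathcal D,t]=\psi(t),\qquad\psi(0)=2c\,(4^j-1)\neq0.$$

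Take the part of the Taylor expansion of $\mathcal D$ which is homogeneous of degree $-2$, and average it over $O(d)$. The result $\mathcal D'$ has polynomial coefficients and satisfies $[\mathcal D',t]=\psi(0)$ and $\mathcal D'1=0$. Hence

$$\mathcal D't^r=\psi(0)\,r\,t^{r-1},\qquad r=1,2,\dots \tag{3.11}$$

The symbol of an $O(d)$-invariant operator is a polynomial in the three scalar products. So $\mathcal D'$ is a linear combination of the operators $t^i(y\cdot\partial)^h(\nabla^2)^{i+1}$. Because $\nabla^2t^r=2r(2r+d-2)t^{r-1}$, the coefficient in (3.11) must be a polynomial in $r$ divisible by $r(2r+d-2)$. It is nonzero and linear, so we have a contradiction. This proves ii).

# 4 Universal $R$-matrix and deformed particle exchange

## 4.1 Rational formula for the $R$-matrix

The hyperbolic functions in (3.5) drop out of $R=F_{21}F^{-1}$. We shall show that

$$\boxed{\,R=\big[\,\rho_{p_2'}^{-1}W,\ W\rho_{p_1}\,\big],\qquad W=\rho_{p_1\oplus p_2}\,\rho_{p_2}^{-1}\rho_{p_1}^{-1},\qquad p_2'=W\rho_{p_1}p_2\,} \tag{4.1}$$

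By (2.2) and (2.3), all entries are rational in the variables $(C,\pi)$ of the two momenta.

Let $\iota$ be the reflection which equals $+1$ on $n$ and $-1$ on $V$. The antiautomorphism $g\mapsto\iota g^{-1}\iota$ fixes every $T_p$ and inverts Lorentz transformations. Applied to (3.1) it gives

$$T_qT_p=W^{-1}T_{p\boxplus q},\qquad\text{hence}\qquad Wq\boxplus Wp=p\boxplus q. \tag{4.2}$$

This is the de Sitter version of Ungar's law relating the two orders of velocity addition by a Thomas rotation [14].

Let $Z=[W(p,q),W(p,q)]$. It commutes with $\Delta_0(M)$, and (4.2) gives $(P_2\boxplus P_1)Z=Z(P_1\boxplus P_2)$. By (3.3) the element $R'=J_{21}^{-1}ZJ$ satisfies $R'\Delta=\Delta^{\rm op}R'$. By (2.6) and (3.2) it equals the right-hand side of (4.1).

Finally, $F_{21}^{-1}R'F\in\mathcal G_2$ is reflection invariant and commutes with $\Delta_0(U)$. By $(*)$ it equals $1$, which proves (4.1).

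At first order $\rho_p=1+p\wedge u/\kappa+\dots$, and we recover the classical $r$-matrix:

$$R=1+\frac1\kappa\,(P_i\otimes N_i-N_i\otimes P_i)+\dots$$

## 4.2 Exact exchange of two particles

Let $\tau$ be the flip of tensor factors. The operator

$$\tau_\kappa=\tau R=F\tau F^{-1}$$

commutes with $\Delta(U)$ and squares to one. It sends $(p_1,p_2)$ to $(p_2',p_1')$. The total momentum is conserved, and so is the mass of each particle.

To find $p_2'$ explicitly, put $s=p_1\oplus p_2$ and $q=\rho_{p_1}p_2$. The map $I=T_s\iota=T_{s/2}\,\iota\,T_{s/2}^{-1}$ fixes the vector $X=n+T_sn$ and reverses its orthogonal complement. By (4.2),

$$IT_{p_1}n=T_sT_{p_1}^{-1}n=WT_qn=T_{p_2'}n.$$

So the exchange reflects the middle vertex of the triangle $n,\ T_{p_1}n,\ T_sn$ through the midpoint of the opposite side.

We have $X^2=-2(1+C_s)$ and $X\cdot T_{p_1}n=-C_{p_1}-C_{p_2}$. Therefore

$$\pi_{p_2'}=\mu\,\pi_{p_1\oplus p_2}-\pi_{p_1},\qquad\mu=\frac{C_{p_1}+C_{p_2}}{1+C_{p_1\oplus p_2}}. \tag{4.3}$$

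In bicrossproduct variables the exchange $(k,l)\mapsto(l',k')$ reads

$$e^{l_0'}=\mu\,(1+e^{k_0+l_0})-e^{k_0},\qquad e^{l_0'}\,\vec l\,'=\mu\,e^{l_0}\,(e^{k_0}\vec k+\vec l\,)-e^{k_0}\vec k, \tag{4.4}$$

with $k'$ determined by $l'\oplus k'=k\oplus l$.

Expanding (4.4), with Euclidean products of the space components, we find

$$l_0'=l_0+\frac{\vec k\,\vec l}{\kappa}+\frac{(k_0+l_0)\,\vec k\,\vec l+l_0|\vec k|^2-k_0|\vec l|^2}{2\kappa^2}+\dots, \tag{4.5}$$

$$\vec l\,'=\vec l+\frac{l_0\vec k}{\kappa}+\frac{(\vec k\,\vec l\,)(\vec k-\vec l\,)+k_0l_0(\vec k-\vec l\,)-l_0^2\,\vec k}{2\kappa^2}+\dots \tag{4.6}$$

These terms agree with formulae (3.18) and (3.19) of [4].

The conjecture of [4] states that in $D=4$, to all orders in $1/\kappa$, there is exactly one map of momentum pairs which

1) commutes with the $\kappa$-Poincaré action,

2) reduces to the flip for $\kappa\to\infty$,

3) is an involution,

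4) preserves the masses.

We have proved existence. For uniqueness, suppose that two maps satisfy 1), 2) and 4). Let $(\xi,\xi')$ be the lowest-order difference between their outputs $(p_2',p_1')$. This difference is covariant under the undeformed Lorentz algebra. Conservation of the total momentum and of the masses gives

$$\xi+\xi'=0,\qquad p_2\cdot\xi=0,\qquad p_1\cdot\xi'=0.$$

For noncollinear future timelike momenta, $\xi$ is therefore orthogonal to their plane and invariant under its stabilizer $SO(D-2)$. For $D\neq3$ this forces $\xi=0$, and by continuity the two maps coincide. In $D=3$ the same follows if reflection invariance is required. The argument applies equally to maps defined only on a product of massive shells. The conjecture is thus proved.

## 4.3 The coassociator

Twisting the trivial triangular structure of $U$ by any invertible counital element gives a triangular quasi-Hopf algebra [15]. In our case its $R$-matrix is (4.1) and its coassociator is

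$$\Phi=F_{23}\,\big((1\otimes\Delta_0)F\big)\,\big((\Delta_0\otimes1)F^{-1}\big)\,F_{12}^{-1}\ \in\mathcal G_3. \tag{4.7}$$

By (2.6) and (2.7), each entry of $\Phi$ is a finite product of the boosts (2.3) and (3.5) and their inverses. The arguments of $F^{-1}$ are given explicitly in Sect. 5.1.

For example, the first entry is $1+p_2\wedge p_3/6\kappa^2+\dots$. It gives

$$\delta p_1=\frac{(p_1\cdot p_3)\,p_2-(p_1\cdot p_2)\,p_3}{6\kappa^2}+\dots,$$

as in formula (4.10) of [6]. This completes iii).

# 5 $\kappa$-deformed Fock space and quantum free fields

In Sects. 5.1–5.3 the parameter $\kappa$ is finite and $D\geq3$.

## 5.1 Unitary twist

Let $\mathcal H$ be a one-particle space with positive energy, mass $\geq0$ and finite spin. The closed forward cone is preserved by $\oplus$, as follows from (2.1) and (3.2). On this cone $C_p+\pi_p\cdot u\geq1$, so $\rho_p$ and $\Lambda^p$ are defined for all $p$ and all $\Lambda$ in the connected Lorentz group.

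The cone is contractible. Hence our Lorentz-valued functions, and the identities between them, lift to the spin group. Formula (2.8), now with finite $\Lambda$, defines a unitary tensor product $\otimes_\kappa$. It is associative because $(\Lambda^{p_1})^{p_2}=\Lambda^{p_1\oplus p_2}$.

We need two properties of the map $(p,q)\mapsto(\tilde p,\tilde q)=(Ap,Bq)$.

a) *It is a homeomorphism of the product of the closed forward cones.* In the interior it is bijective by (3.8) and (3.9). The quantities entering (3.5) are recovered from $\tilde p,\tilde q$ by

$$m_1^2=\tilde p^2,\quad m_2^2=\tilde q^2,\quad\cosh m=C_{\tilde p}C_{\tilde q}+\pi_{\tilde p}\cdot\pi_{\tilde q},\quad L=\frac{S(m_1)S(m_2)}{Q}\,\tilde p\wedge\tilde q,$$

where the last formula follows from (3.10). These expressions are continuous up to the boundary. Therefore $(A^{-1}\tilde p,B^{-1}\tilde q)$ is a continuous inverse everywhere.

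b) *Its Jacobian with respect to the invariant measures on the two mass shells is*

$$j=\frac{Q^{D-3}\,S(m)}{\big(S(m_1)S(m_2)\big)^{D-2}}. \tag{5.1}$$

For positive masses, write a pair of momenta as a Lorentz transform of a standard pair with relative rapidity $\chi_0$. The measure is proportional to $\sinh^{D-2}\chi_0\,d\chi_0$ times Haar measure. Our map replaces $\chi_0$ by $\chi$ and multiplies the Lorentz transformation on the right by a $\chi_0$-dependent boost. The second operation preserves Haar measure.

From (3.8)–(3.10) we have

$$\frac{\sinh\chi}{\sinh\chi_0}=\frac{Q}{S(m_1)S(m_2)},\qquad\frac{d\cosh\chi}{d\cosh\chi_0}=\frac{S(m)}{S(m_1)S(m_2)},$$

which gives (5.1). For continuous compactly supported functions the change-of-variables formula extends to zero masses by dominated convergence, since $d^{D-1}p/|\vec p\,|$ is locally integrable.

The operator $J$ is unitary, because it acts on the second factor by a $p_1$-dependent unitary. By a) and b) the operator

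$$\widehat F=F\,j^{1/2} \tag{5.2}$$

is therefore unitary. The function $j$ is Lorentz invariant and commutes with the momenta. By the pointwise identities of Sect. 3, $\widehat F$ intertwines the ordinary tensor product with $\otimes_\kappa$.

The same holds when a factor is a cluster $\mathcal H^{\otimes r}$ with the undeformed action, and $p$ or $q$ is its total momentum. Indeed, the measure of a cluster decomposes into invariant measures on the shells of total momentum and phase-space measures at fixed total momentum. Lorentz transformations carry the latter into each other. Moreover $\widehat F$ commutes with permutations inside a cluster.

## 5.2 Fock space and oscillator algebra

We define unitary operators on $\mathcal H^{\otimes r}$ recursively:

$$F_0=F_1=1,\qquad F_{r+1}=(1\otimes F_r)\,\widehat F_{\mathcal H,\,\mathcal H^{\otimes r}}. \tag{5.3}$$

By induction $F_r$ intertwines the undeformed action with the $\kappa$-deformed one. Conjugating the ordinary permutations by $F_r$ therefore gives *a unitary representation of the symmetric group which commutes with all $\kappa$-deformed translations and Lorentz transformations, for every $r$*.

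Let $\Pi_r$ be its symmetrizer (upper signs below) or antisymmetrizer (lower signs). The Fock space and the creation operators are

$$\mathcal F_\kappa=\bigoplus_{r\geq0}\Pi_r\mathcal H^{\otimes r},\qquad a^\dagger(f)\Psi=\sqrt{r+1}\;\Pi_{r+1}(f\otimes\Psi),\quad\Psi\in\Pi_r\mathcal H^{\otimes r}. \tag{5.4}$$

The annihilation operators $a(f)$ are the adjoints. All operators are considered on vectors with finitely many particles.

Let $\sigma_r=F_r\tau_{12}F_r^{-1}$ and $\sigma=\bigoplus_r\sigma_r$. For two particles $\sigma_2=\tau_\kappa$. For more particles, $\sigma_r$ is $\tau_\kappa$ conjugated by the coassociator (4.7) built from $\widehat F$. Its third argument is the total momentum of the remaining particles.

By (5.3), permutations fixing the first particle act as $1\otimes(\cdot)$. Hence $\Pi_{r+1}=\Pi_{r+1}(1\otimes\Pi_r)$. The decomposition of the symmetric group into the permutations which fix the first particle and those which move it gives

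$$(r+1)\,\Pi_{r+1}=(1\otimes\Pi_r)\,(1\pm r\,\sigma_{r+1})\,(1\otimes\Pi_r). \tag{5.5}$$

Define $c:\mathcal H\otimes\mathcal F_\kappa\to\mathcal F_\kappa$ by $c(f\otimes\Psi)=a^\dagger(f)\Psi$. The operator $\sigma$ preserves $\mathcal H\otimes\mathcal H\otimes\mathcal F_\kappa$, because $\tau_{12}$ commutes with permutations of the other particles. From $\Pi_r\sigma_r=\pm\Pi_r$ and (5.5) we obtain the exact oscillator algebra

$$\boxed{\,c\,(1\otimes c)\,(1\mp\sigma)=0,\qquad c^*c\mp(1\otimes c)\,\sigma\,(1\otimes c^*)=1\,} \tag{5.6}$$

The first relation is the exchange law of two creation operators. The second says that the $\sigma$-commutator of $a(f)$ and $a^\dagger(f')$ is the $c$-number $\langle f,f'\rangle$.

The map $c$ intertwines $\mathcal H\otimes_\kappa\mathcal F_\kappa$ with $\mathcal F_\kappa$. Let $\mathcal U$ be the unitary Lorentz representation on $\mathcal F_\kappa$. For a scalar particle the intertwining property reads

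$$\mathcal U(\Lambda)\,a^\dagger(p)=a^\dagger(\Lambda p)\,\mathcal U(\Lambda^p),\qquad\psi(P)\,a^\dagger(p)=a^\dagger(p)\,\psi(p\oplus P). \tag{5.7}$$

This holds for every finite $\Lambda$ and every bounded function $\psi$. For particles with spin one adds the usual Wigner matrix.

## 5.3 Covariant free scalar field

Take bosons of mass $m>0$. The deformed mass shell $\Sigma=\{g\in AN:\ C(g)=\cosh m\}$ has two sheets, $k_0>0$ and $k_0<0$. By (2.2) they are exchanged by $g\mapsto g^{-1}$.

The left Haar measure $dg=e^{(D-1)k_0}d^Dk$ is the restriction of the invariant de Sitter measure. Hence $d\mu=\delta(C(g)-\cosh m)\,dg$ is invariant under the Lorentz action on momenta.

We put $\mathcal A(g_p)=a^\dagger(p)$ and $\mathcal A(g_p^{-1})=a(p)$ for future-directed $p$. Let $f\in C_c^\infty(AN)$ be the Fourier transform of a test function on $\kappa$-Minkowski space. The field is

$$\phi(f)=\int_\Sigma d\mu(g)\,f(g)\,\mathcal A(g). \tag{5.8}$$

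It has the following properties.

1) *Field equation.* We have $\phi\big((C-\cosh m)f\big)=0$, which is the $\kappa$-deformed Klein–Gordon equation.

2) *Hermiticity.* Since $\mathcal A(g)^*=\mathcal A(g^{-1})$ and $d(g^{-1})=e^{-(D-1)k_0}dg$, we get

$$\phi(f)^*=\phi(f^\sharp),\qquad f^\sharp(g)=e^{-(D-1)k_0}\,\overline{f(g^{-1})}.$$

This is the involution of the group algebra of $AN$, that is, of the $\kappa$-Minkowski algebra.

3) *Vacuum and spectrum.* The vacuum is invariant, and by (5.4) it is cyclic. The total momentum lies in the forward cone.

4) *Covariance.* For $g,g'\in\Sigma$ and connected Lorentz transformations $\Lambda,\Lambda'$,

$$\Lambda g=g'\Lambda'\quad\Longrightarrow\quad\mathcal U(\Lambda)\,\mathcal A(g)=\mathcal A(g')\,\mathcal U(\Lambda'). \tag{5.9}$$

On the upper sheet this is (5.7). On the lower sheet we apply (5.7) to $\Lambda'g^{-1}=g'^{-1}\Lambda$ and take the adjoint. The translation law in (5.7) extends to the lower sheet in the same way.

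Differentiating (5.9) and using the invariance of $d\mu$, we obtain for every generator $X$

$$X\,\phi(f)=\phi(X_{(1)}\triangleright f)\,X_{(2)}, \tag{5.10}$$

on smooth finite-particle states with bounded momenta. This is covariance under the full $\kappa$-Poincaré Hopf algebra, and it completes iv).

Large boosts can move a point of the lower sheet out of $AN$ [16]. This does not restrict the representation $\mathcal U$, nor the law (5.7) and its adjoint, which hold for all $\Lambda$.

## 5.4 Star product and field commutator

We return to formal series and consider the product $\mathrm m\circ F^{-1}$, where $\mathrm m$ is ordinary multiplication. The element $F^{-1}$ sends a pair of momenta $(p_1,p_2)$ to a pair whose ordinary sum is $p_1\oplus p_2$. On plane waves we therefore get

$$e^{ip_1x}\star e^{ip_2x}=e^{i(p_1\oplus p_2)x}.$$

This is the associative $\kappa$-Minkowski product, although $\Phi\neq1$.

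Now let $U$ act simultaneously on the oscillators and on the space-time arguments of the undeformed free field $\phi_0$. Denote the resulting twisted product by $\circledast$. The field is invariant under this total action, so the counital elements $F$ and $R$ act trivially on $\phi_0\otimes\phi_0$. Hence

$$\phi_0(x)\circledast\phi_0(y)=\phi_0(x)\,\phi_0(y),\qquad[\phi_0(x),\phi_0(y)]_\circledast=[\phi_0(x),\phi_0(y)]. \tag{5.11}$$

These are the $\kappa$-deformed versions of formulae (5.20) and (5.21) of [1]. The cancellation mechanism is known from the canonical case [17]; what we add here is the explicit product to which it applies.

# 6 Final remarks

The twist and the $R$-matrix of the timelike $\kappa$-deformation both have an elementary geometric meaning. The first compares two triangles with equal sides, and the second is a point reflection.

Our Fock space does not conflict with the calculations of [10]. The braiding $(g,h)\mapsto(ghg^{-1},g)$ considered there is not involutive, and in general it changes the mass of a particle. The exchange (4.3) is involutive and preserves both masses.

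The coassociator cannot be omitted, because the two-particle exchange operators alone violate the braid relation [5, 6]. Consequently the exchange in (5.6) depends on the total momentum of the other particles, and it also Lorentz-transforms them.

The operators (5.3) make $\mathcal F_\kappa$ unitarily equivalent to the ordinary Fock space. The counting of free states and the spectrum of the total geodesic momentum are therefore undeformed. Physical effects of $\kappa$ can enter only through the choice of observables and interactions.

Two problems remain open. The commutator formula (5.11) is established only as a formal series, and we have not proved a locality property of the field (5.8) at finite $\kappa$. This would require extending (3.6) to large momenta of opposite energy sign. We have also not constructed interactions which are local on the space-time (1.1).
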